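\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Van der Corput property of shifted primes]{A short proof of the quantitative van der Corput property of shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slijep\v{c}evi\'{c}'s bound $O((\log n)^{-1+o(1)})$ for the van der Corput property of the shifted primes $p-1$. The proof yields $O((\log n)^{-A})$ for every fixed $A$, and needs only the Siegel--Walfisz theorem and Vinogradov's estimate. We truncate a variant of Green's local weights in such a way that the main terms at rationals with small denominators do not change at all. Their positivity then reduces to the inequality $2-2\cos t\geq 0$.
\end{abstract}

\maketitle

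\section{Introduction}

A set $\mathcal{S}$ of positive integers is called a \textit{van der Corput set} if uniform distribution mod $1$ of the differences $(x_{k+s}-x_{k})_{k}$, for every $s\in\mathcal{S}$, forces uniform distribution mod $1$ of the real sequence $(x_{k})_{k}$. The notion goes back to Kamae and Mend\`{e}s France \cite{KM}, and it can be tested with cosine polynomials. Let $\gamma(n)$ be the infimum of the free coefficients $a_{0}$ of the polynomials
\begin{equation}
T(\theta)=a_{0}+\sum_{s\in\mathcal{S},\ s\leq n}a_{s}\cos(2\pi s\theta)  \label{r:T}
\end{equation}
with real coefficients which satisfy $T(0)=1$ and $T\geq 0$. Then $\mathcal{S}$ is a van der Corput set precisely when $\gamma(n)\rightarrow 0$ (\cite{KM}, \cite{Ruzsa}; see \cite{Mont}, Chapter 2).

From now on $\mathcal{S}$ is the set of shifted primes $p-1$. In response to a problem of Ruzsa and Montgomery, Slijep\v{c}evi\'{c} \cite{Sl} proved that $\gamma(n)=O((\log n)^{-1+o(1)})$. His polynomial is an average over a family of progressions and over many lengths of summation, and it is estimated using the work of Ruzsa and Sanders \cite{RS} on exceptional zeros. Green \cite{Green} later obtained the much stronger bound $O(n^{-c})$ by a long argument. Shorter versions of his method are known under the generalized Riemann hypothesis (see \cite{Green}, Section 1, and \cite{GN}) and in function fields (see \cite{Kow}). Our aim is a short unconditional proof of the following.

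\begin{theorem}
\label{t:main}For the set of shifted primes $p-1$ and every fixed $A>0$, we have $\gamma(n)=O((\log n)^{-A})$. In particular, $\gamma(n)=O((\log n)^{-1+o(1)})$.
\end{theorem}

\textbf{Structure of the proof.} The letters $p,\ell$ always denote primes, $d$ is always a square-free positive integer, and
\begin{equation*}
e(\theta)=\exp(2\pi i\theta),\qquad e_{\theta}(u)=e((u-1)\theta).
\end{equation*}
We may assume that $A\geq 2$ and that $n$ is large. Implied constants may depend on $A$. Put
\begin{equation*}
D=(\log n)^{2A},\qquad Q=D^{11}.
\end{equation*}
Define functions $g_{\ell}$ on the integers by $g_{2}=1$ and, for odd $\ell$,
\begin{equation}
g_{\ell}(u)=\frac{\ell-1}{\ell}\cdot
\begin{cases}
3, & u-1\equiv 0 \pmod{\ell},\\
0, & u-1\equiv \pm 1 \pmod{\ell},\\
1, & \text{otherwise.}
\end{cases}
\label{r:g}
\end{equation}
We expand the formal product $\prod_{\ell}g_{\ell}=\prod_{\ell}(1+(g_{\ell}-1))$ and keep the terms with index at most $D$:
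\begin{equation}
w=\sum_{d\leq D}h_{d},\qquad h_{d}=\prod_{\ell\mid d}(g_{\ell}-1).  \label{r:w}
\end{equation}
The function $h_{d}$ has period $d$, and $|h_{d}|\leq d$ because $|g_{\ell}-1|\leq 2\leq\ell$. Up to adding a constant and norming, the required cosine polynomial is
\begin{equation}
F(\theta)=\re\sum_{x=1}^{n}S(x,\theta),\qquad\text{where}\quad S(x,\theta)=\sum_{p\leq x}w(p)e_{\theta}(p)\log p.  \label{r:F}
\end{equation}

Sections 2 and 3 are a routine use of the circle method: $S$ has a main term with a coefficient $\tau(a/q)$ near each rational $a/q$ with $q\leq Q$, and is small elsewhere. The key step is in Section 4. Each $g_{\ell}-1$ has mean zero on the \textit{reduced} residue classes, so only the divisors $d$ of $q$ contribute to $\tau(a/q)$. For $q\leq D$ the truncation in (\ref{r:w}) therefore has no effect, and $\tau(a/q)$ is a product of non-negative local factors. For $q>D$ it is negligible. Section 5 concludes the proof with Fej\'{e}r's kernel.

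\textbf{Sources and limitations.} The local weights (\ref{r:g}), with $4$ in place of $3$, and their combination with Fej\'{e}r's kernel come from Green's heuristic in \cite{Green}, Section 3.1. Green realizes these weights as a product of truncated Ramanujan series, and then has to estimate triple correlations of such series. Our contribution is to use the truncation (\ref{r:w}) instead, which replaces those estimates by an identity. Expansions into products of independent mean-zero factors are familiar from Hoeffding's decomposition \cite{Hoef}. Related truncated weights are used by Fan and Lott \cite{FL} for squares, where the main terms also reduce to sums over divisors, and by Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR} for cubes.

We do not recover Green's power saving. Unlike those in \cite{Sl}, our coefficients may be negative, which (\ref{r:T}) permits. The constant in Theorem \ref{t:main} is ineffective because it depends on Siegel's theorem. Section 6, which is not needed for Theorem \ref{t:main}, shows that the same polynomial gives the bound of \cite{Sl} with effective constants.

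\textbf{Applications.} Up to a constant factor, $\gamma(n)$ bounds the upper density of any set of integers with no difference of the form $p-1\leq n$. It likewise bounds the Heilbronn function $\sup_{\theta}\min_{p-1\leq n}\Vert(p-1)\theta\Vert$, where $\Vert\cdot\Vert$ is the distance to the nearest integer (\cite{Ruzsa}; \cite{Mont}, Chapter 2). Both quantities are thus $O((\log n)^{-A})$.

\section{The major arcs}

If $f$ is a function on the integers with period $m$, we write
\begin{equation*}
M(f)=\frac{1}{\varphi(m)}\sum_{\substack{1\leq u\leq m\\ (u,m)=1}}f(u).
\end{equation*}
This mean does not depend on the choice of the period, since for $m\mid m'$ each reduced class mod $m$ contains equally many reduced classes mod $m'$. In particular $M$ is linear. The coefficient of the main term will be
\begin{equation}
\tau(a/q)=M(we_{a/q})=\sum_{d\leq D}M(h_{d}e_{a/q}).  \label{r:tau}
\end{equation}

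We use the Siegel--Walfisz theorem (\cite{Dav}, Chapter 22) in the following form. For fixed $B>0$, uniformly for $1\leq x\leq n$, $m\leq(\log n)^{B}$ and $(u,m)=1$,
\begin{equation}
\sum_{\substack{p\leq x\\ p\equiv u\ (\mathrm{mod}\ m)}}\log p=\frac{x}{\varphi(m)}+O_{B}\left(\frac{n}{(\log n)^{B}}\right).  \label{r:SW}
\end{equation}
(The usual statement covers $x\geq\sqrt{n}$, and for smaller $x$ the estimate is trivial.)

We say that $\theta$ is on a \textit{major arc} if
\begin{equation}
\theta=a/q+\kappa,\qquad (a,q)=1,\qquad 1\leq q\leq Q,\qquad |\kappa|\leq Q/n,  \label{r:major}
\end{equation}
and on a \textit{minor arc} if it has no such representation.

\begin{proposition}
\label{p:major}If (\ref{r:major}) holds, then for all integers $1\leq x\leq n$,
\begin{equation*}
S(x,\theta)=\tau(a/q)\sum_{k=1}^{x}e_{\kappa}(k)+O(n/D).
\end{equation*}
\end{proposition}

\begin{proof}
There are at most $D$ functions $h_{d}e_{a/q}$ in (\ref{r:tau}). Each is bounded by $D$ and has period $dq\leq D^{12}$. For each of them we split the primes into classes mod $dq$ and apply (\ref{r:SW}) with $B=52A$, so that $(\log n)^{B}=D^{26}$. The primes dividing $dq$ contribute $O(D^{2}\log D)$ in total. Hence
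\begin{equation}
S(x,a/q)=\tau(a/q)x+O(n/D^{12})\qquad(1\leq x\leq n).  \label{r:rational}
\end{equation}
Now $e_{\theta}=e_{a/q}e_{\kappa}$, and $e_{\kappa}$ has total variation at most $2\pi Q$ on $[1,n]$. Summation by parts gives the claim with the error $O(Qn/D^{12})=O(n/D)$.
\end{proof}

\section{The minor arcs}

Vinogradov's estimate (\cite{Dav}, Chapter 25) states that if $x\geq 2$, $(t,s)=1$ and $|\xi-t/s|\leq 1/s^{2}$, then
\begin{equation}
\sum_{p\leq x}e(p\xi)\log p\ll\left(\frac{x}{\sqrt{s}}+x^{4/5}+\sqrt{xs}\right)(\log x)^{4}.  \label{r:vin}
\end{equation}

\begin{proposition}
\label{p:minor}If $\theta$ is on a minor arc, then $S(x,\theta)\ll n/D$ for all $1\leq x\leq n$.
\end{proposition}

\begin{proof}
By Fourier expansion mod $d$, we have $h_{d}(u)=\sum_{b=1}^{d}c_{b,d}\,e(bu/d)$ with $|c_{b,d}|\leq d$. Thus $\sum_{d\leq D}\sum_{b}|c_{b,d}|\leq D^{3}$, and it suffices to show that the sum in (\ref{r:vin}) is $O(n/D^{4})$ for each $\xi=\theta+b/d$ with $d\leq D$.

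Dirichlet's theorem gives a reduced fraction $t/s$ with $1\leq s\leq n/Q$ and $|\xi-t/s|\leq Q/(sn)\leq 1/s^{2}$. Then $\theta$ is within $Q/n$ of $t/s-b/d$, whose denominator divides $sd$. As $\theta$ is on a minor arc, $sd>Q$. So $D^{10}<s\leq n/D^{11}$, and the right-hand side of (\ref{r:vin}) is $\ll nD^{-5}(\log n)^{4}\leq n/D^{4}$.
\end{proof}

\section{Positivity of the main term}

By the Chinese remainder theorem,
\begin{equation}
M(f_{1}f_{2})=M(f_{1})M(f_{2})\quad\text{if }f_{1},f_{2}\text{ have coprime periods.}  \label{r:crt}
\end{equation}
For odd $\ell$ we have $g_{\ell}(0)=0$, so the mean of $g_{\ell}e_{b/\ell}$ can be computed by summing over all classes $v=u-1$ mod $\ell$. For every integer $b$ this gives
\begin{equation*}
M(g_{\ell}e_{b/\ell})=\frac{1}{\ell}\sum_{v=0}^{\ell-1}e(bv/\ell)+\frac{2-2\cos(2\pi b/\ell)}{\ell}.
\end{equation*}
Also $M(g_{2}e_{b/2})=1$. Consequently, for every prime $\ell$,
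\begin{equation}
M(g_{\ell}-1)=0,\qquad\text{and}\qquad 0\leq M(g_{\ell}e_{b/\ell})\leq 4/\ell\quad\text{if }\ell\nmid b.  \label{r:local}
\end{equation}

\begin{proposition}
\label{p:tau}We have $\tau(0)=1$. If $(a,q)=1$, then $\tau(a/q)\ll q^{-1/2}$. If moreover $q\leq D$, then $\tau(a/q)$ is real and non-negative.
\end{proposition}

\begin{proof}
(i) Suppose that $\ell^{2}\mid q$ for some $\ell$. Given $d$, let $m$ be the least common multiple of $d$ and $q$. As $d$ is square-free, $m/\ell$ is divisible by $d$ and by every prime factor of $m$, but not by $q$. The shift $u\mapsto u+m/\ell$ therefore permutes the reduced classes mod $m$, preserves $h_{d}$, and multiplies $e_{a/q}$ by a constant other than $1$. Hence $M(h_{d}e_{a/q})=0$ for all $d$, and $\tau(a/q)=0$.

(ii) Suppose that $q$ is square-free. Write $a/q\equiv\sum_{\ell\mid q}b_{\ell}/\ell \pmod 1$ with $\ell\nmid b_{\ell}$, so that $e_{a/q}=\prod_{\ell\mid q}e_{b_{\ell}/\ell}$. Put
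\begin{equation*}
X_{\ell}=M(e_{b_{\ell}/\ell})=-\frac{e(-b_{\ell}/\ell)}{\ell-1},\qquad Y_{\ell}=M(g_{\ell}e_{b_{\ell}/\ell})\in[0,4/\ell].
\end{equation*}
If $d$ has a prime factor $\ell\nmid q$, then (\ref{r:crt}) and (\ref{r:local}) give
\begin{equation*}
M(h_{d}e_{a/q})=M(g_{\ell}-1)\,M(h_{d/\ell}\,e_{a/q})=0.
\end{equation*}
Only the divisors of $q$ remain in (\ref{r:tau}), and by (\ref{r:crt}) again,
\begin{equation*}
\tau(a/q)=\sum_{d\mid q,\ d\leq D}\ \prod_{\ell\mid d}(Y_{\ell}-X_{\ell})\prod_{\ell\mid(q/d)}X_{\ell}.
\end{equation*}
If $q\leq D$, all divisors of $q$ occur, so the sum equals $\prod_{\ell\mid q}Y_{\ell}\geq 0$. For $q=1$ it equals $1$. For any $q$, the triangle inequality gives
\begin{equation*}
|\tau(a/q)|\leq\prod_{\ell\mid q}(Y_{\ell}+2|X_{\ell}|)\leq\prod_{\ell\mid q}\frac{8}{\ell}\ll q^{-1/2},
\end{equation*}
since $8/\ell\leq\ell^{-1/2}$ for $\ell\geq 64$.
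\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let
\begin{equation*}
K(\kappa)=\sum_{x=1}^{n}\sum_{k=1}^{x}e_{\kappa}(k)=\sum_{j=0}^{n-1}(n-j)e(j\kappa).
\end{equation*}
Then $|K(\kappa)|\leq K(0)=n(n+1)/2$, and by Fej\'{e}r's identity
\begin{equation*}
2\re K(\kappa)=n+\Big|\sum_{k=1}^{n}e(k\kappa)\Big|^{2}\geq 0.
\end{equation*}
On the major arcs, summing Proposition \ref{p:major} over $x$ gives
\begin{equation}
F(\theta)=\re\big(\tau(a/q)K(\kappa)\big)+O(n^{2}/D).  \label{r:final}
\end{equation}
By Proposition \ref{p:tau}, the first term is non-negative if $q\leq D$, and is $O(n^{2}/\sqrt{D})$ if $q>D$. On the minor arcs, $F(\theta)\ll n^{2}/D$ by Proposition \ref{p:minor}. So there is a constant $C>0$, depending only on $A$, such that for all $\theta$,
\begin{equation*}
F(\theta)\geq-E,\qquad\text{where }E=Cn^{2}/\sqrt{D}.
\end{equation*}
Since $\tau(0)=1$, (\ref{r:final}) also gives $F(0)\geq n^{2}/3$ for large $n$. The polynomial
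\begin{equation*}
T(\theta)=\frac{E+F(\theta)}{E+F(0)}
\end{equation*}
has the form (\ref{r:T}), is non-negative, and satisfies $T(0)=1$. Its free coefficient is
\begin{equation*}
\frac{E}{E+F(0)}\leq\frac{3C}{\sqrt{D}}=3C(\log n)^{-A}.
\end{equation*}
This proves Theorem \ref{t:main}. \qed

\section{Supplement: effective constants}

\begin{proposition}
\label{p:eff}For $0<\varepsilon<1$, we have $\gamma(n)\ll_{\varepsilon}(\log n)^{-1+\varepsilon}$ with an effectively computable constant.
\end{proposition}

\begin{proof}
Take $A=2$. The only ineffective step above is (\ref{r:SW}), used with $B=104$. By Page's theorem (\cite{Dav}, Chapters 14 and 20), it holds with an effective constant after at most one correction. Namely, there may be one real primitive character $\chi$, of conductor $3\leq r\leq(\log n)^{B}$, for which $\chi(u)x^{\beta}/(\beta\varphi(m))$ must be subtracted from the main term whenever $r\mid m$. Here $1/2<\beta<1$ and, effectively, $1-\beta\gg r^{-1/2}(\log r)^{-2}$. We may assume that $\chi$ exists.

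By orthogonality of characters, $M(\chi f)=0$ if $f$ has a period not divisible by $r$. The correction therefore subtracts $\sigma x^{\beta}/\beta$ from the main term of (\ref{r:rational}), where $\sigma=M(w\chi e_{a/q})$. As $x^{\beta}$ is increasing, the resulting term in Proposition \ref{p:major} has modulus at most $2|\sigma|n^{\beta}$.

Write $\chi e_{a/q}=\prod_{\ell\mid qr}f_{\ell}$, where $f_{\ell}$ is the product of the $\ell$-components of $\chi$ and $e_{a/q}$. Then $|f_{\ell}|\leq 1$, and the evaluation of Gauss sums gives $|M(f_{\ell})|\leq 2\ell^{-1/2}$ for $\ell\mid r$. From (\ref{r:g}) we have $M(|g_{\ell}-1|)\leq 4/\ell$. As in Section 4, only the terms $h_{d}$ with $d\mid qr$ contribute to $\sigma$. Since one of $r,r/2,r/4$ is square-free,
\begin{equation*}
|\sigma|\leq\prod_{\ell\mid qr}\Big(|M(f_{\ell})|+\frac{4}{\ell}\Big)\ll r^{-1/2}\prod_{\ell\mid qr}6\ll_{\varepsilon}r^{-1/2}(\log n)^{\varepsilon/2},
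\end{equation*}
by the divisor bound and $qr\leq(\log n)^{148}$. On the other hand,
\begin{equation*}
n^{\beta-1}\leq\frac{1}{(1-\beta)\log n}\ll\frac{r^{1/2}(\log r)^{2}}{\log n}.
\end{equation*}
Thus Proposition \ref{p:major} holds with the effective error $O_{\varepsilon}(n(\log n)^{-1+\varepsilon})$. The argument of Section 5 now applies with $E=C_{\varepsilon}n^{2}(\log n)^{-1+\varepsilon}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dav} H. Davenport, \textit{Multiplicative Number Theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{FL} S. Fan and A. Lott, \textit{The optimal van der Corput property for squares}, arXiv:2610.07765.

\bibitem{FLMMR} S. Fan, A. Lott, \'{A}. Magyar, M. Matolcsi and I. Z. Ruzsa, \textit{On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{Green} B. Green, \textit{On S\'{a}rk\"{o}zy's theorem for shifted primes}, J. Amer. Math. Soc. 37 (2024), 1121--1201; arXiv:2206.08001.

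\bibitem{GN} Q. Gu and M. Q. Nguy\^{e}n, \textit{An explicit power-saving bound for S\'{a}rk\"{o}zy's Theorem on shifted primes, assuming GRH}, arXiv:2609.14471.

\bibitem{Hoef} W. Hoeffding, \textit{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. 19 (1948), 293--325.

\bibitem{KM} T. Kamae and M. Mend\`{e}s France, \textit{Van der Corput's difference theorem}, Israel J. Math. 31 (1978), 335--342.

\bibitem{Kow} A. Kowalska, \textit{S\'{a}rk\"{o}zy's theorem in $\mathbf{F}_{2}[x]$}, arXiv:2510.27573.

\bibitem{Mont} H. L. Montgomery, \textit{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conference Series 84, Amer. Math. Soc., 1994.

\bibitem{Ruzsa} I. Z. Ruzsa, \textit{Connections between the uniform distribution of a sequence and its differences}, in: Topics in Classical Number Theory (Budapest, 1981), North-Holland, 1984, 1419--1443.

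\bibitem{RS} I. Z. Ruzsa and T. Sanders, \textit{Difference sets and the primes}, Acta Arith. 131 (2008), 281--301.

\bibitem{Sl} S. Slijep\v{c}evi\'{c}, \textit{On van der Corput property of shifted primes}, Funct. Approx. Comment. Math. 48 (2013), 37--50; arXiv:1003.3783.

\end{thebibliography}

\end{document}
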